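\documentclass{amsart}
\usepackage{amssymb,mathrsfs,fullpage}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Def}{\overset{\text{def}}{=}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
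\allowdisplaybreaks

\begin{document}

\title{Sharp Asymptotics for the Loss From Default}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We expand the distribution of the loss from default to every order in the pool size $N$, in a reduced-form model with contagion, systematic risk and heterogeneous names. With systematic risk, the probability of each individual loss level has a complete expansion in powers of $1/N$. The first correction yields the granularity adjustment for value at risk, and it contains a contagion term that the conditionally Gaussian approximation omits. Without systematic risk, we prove sharp large deviations to all orders, uniformly from the typical loss to the default of the whole pool, and we show that the most likely path to each such loss is unique. The strength of contagion and the horizon are arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

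Capital requirements for a credit portfolio are read off the upper quantiles of its loss distribution. When defaults are contagious and the names share a systematic risk factor, this distribution has no closed form, and direct simulation needs one stochastic differential equation per name. Three large pool results are known for the reduced-form model of \citet{GSS}. \citet{GSSS} prove a law of large numbers (LLN). \citet{SSG} prove a central limit theorem and derive a conditionally Gaussian approximation from it. \citet{SS} prove a large deviations principle when the systematic risk is absent or vanishing. None of these gives the probability of a given loss up to a factor tending to one. The first two are weak convergence statements without error bounds, and the third identifies only an exponential rate.

This paper gives these probabilities with a relative error smaller than any prescribed power of $1/N$. When the names are exposed to systematic risk, we show that the limiting loss has a smooth, strictly positive density $p_0$, and that
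\[
N\,\BP(L^N_T=k/N)\sim p_0(k/N)+N^{-1}p_1(k/N)+N^{-2}p_2(k/N)+\cdots
\]
uniformly for $k/N$ bounded away from $1$. When they are not exposed, large losses are exponentially rare. We then show that, with $x=k/N$,
\[
\BP(L^N_T=x)\sim\binom Nk x^k(1-x)^{N-k}e^{-NI(x)}\big(A_0(x)+N^{-1}A_1(x)+\cdots\big)
\]
uniformly for $x$ between the LLN value and $1$, both endpoints included.

The proofs face three difficulties. First, sharp asymptotics for a mean-field system require a unique and non-degenerate optimal path, and the path entropy is not convex in general. We show that on the upper tail the Lagrange multiplier of the optimization problem is a \emph{positive} measure. This gives uniqueness, together with a change of measure whose residual weight is bounded by one. Second, a local theorem needs the characteristic function to decay at all lattice frequencies. We obtain this from an integration by parts that adds one default to the configuration. Third, the conditional estimates must be integrated over the systematic risk. The coefficients have lognormal size, so the usual Gronwall constants are not integrable. We replace them by constants with moments of all orders.

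The expansions have three practical consequences. They determine the value at risk to within one default. They show that the conditionally Gaussian approximation omits a bias of order $1/N$ caused by contagion. Under systematic risk its error therefore has in general the same order as that of the LLN, and adding the bias reduces the weak error to $O(N^{-2})$. Finally, without systematic risk, the change of measure is an asymptotically optimal importance sampler for any strength of contagion.

Earlier sharp results for credit portfolios rely on conditional independence. This is so for the $1/N$ granularity adjustment of \citet{MW}, \citet{Gordy} and \citet{GG}. It is also so for the tail estimates of \citet{DDD} and \citet{DVC}, which build on \citet{BR}. Under contagion, \citet{DaiPra} obtain Gaussian and logarithmic asymptotics in a Markovian model. For general mean-field systems, \citet{Bolthausen} derives Laplace asymptotics under a non-degeneracy hypothesis, \citet{CST} expand the weak error for smooth functionals of diffusions, and \citet{BS} prove a quantitative central limit theorem for diffusions. Importance sampling for the present model is discussed by \citet{Survey}, and \citet{DHN} prove asymptotic optimality in a Markovian intensity model for certain parameters.

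Several of our tools are borrowed. The single-name survival formula is the affine transform of \citet{DPS}, which \citet{GSS} and \citet{SS} also use. The reduction of the pool to one counting process is in the spirit of the epidemic construction of \citet{Sellke}. The integration by parts for point processes is the identity of \citet{NZ}. The treatment of the systematic risk follows the Girsanov approach of \citet{Bismut}, and the integrable Gronwall bound adapts the greedy partitions of \citet{CLL}.

The paper proceeds as follows. Section \ref{S:Model} states the model. Section \ref{S:LLN} gives the exact law of the default times and recalls the LLN. Section \ref{S:Main} states the two theorems, and Section \ref{S:Appl} draws the consequences for risk measurement. Sections \ref{S:Proof1} and \ref{S:Proof2} prove the theorems, using estimates established in Sections \ref{S:Env}--\ref{S:Nondeg}. An appendix evaluates the contagion bias at short horizons.

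\section{Model and Assumptions}\label{S:Model}

Let $V,W^1,W^2,\dots$ be standard Brownian motions and $\mathfrak e_1,\mathfrak e_2,\dots$ standard exponential variables, all independent. For a pool of $N$ names, consider
\begin{equation}\label{E:main}
\begin{aligned}
d\lambda^n_t&=-\alpha_n(\lambda^n_t-\bar\lambda_n)dt+\sigma_n\sqrt{\lambda^n_t}\,dW^n_t+\beta^C_n\,dL^N_t+\beta^S_n\lambda^n_t\,dX_t,\qquad \lambda^n_0=\lambda_{\circ,n},\\
dX_t&=b_0(X_t)dt+\sigma_0(X_t)dV_t,\qquad X_0=x_\circ,\\
\tau^n&=\inf\Big\{t\ge0:\int_0^t\lambda^n_sds\ge\mathfrak e_n\Big\},\qquad
L^N_t=\frac1N\sum_{n=1}^N\one_{\{\tau^n\le t\}}.
\end{aligned}
\end{equation}
Here $\lambda^n$ is the default intensity of name $n$, $X$ is the systematic risk, and $L^N$ is the loss. The system is well posed \citep[Section 3]{GSS}. The type of a name is $\pp=(\alpha,\bar\lambda,\sigma,\beta^C,\beta^S,\lambda_\circ)$. We fix a horizon $T>0$ and write $K=NL^N_T$ for the number of defaults.

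\begin{condition}\label{A:types}
The types are i.i.d.\ and independent of $V$, $\{W^n\}$ and $\{\mathfrak e_n\}$. Their law $\nu$ has compact support in $\R_+^4\times\R\times(0,\infty)$.
\end{condition}

\begin{condition}\label{A:X}
The functions $b_0$ and $\sigma_0$ are smooth, their derivatives of every order $\ge1$ are bounded, and $0<\inf\sigma_0\le\sup\sigma_0<\infty$.
\end{condition}

Both conditions are in force throughout. The first is that of \citet{SSG}, with positive initial intensities. The second covers the Ornstein--Uhlenbeck factor of their numerical study. We allow $\sigma=0$ and impose no Feller condition.

\section{Law of the default times and law of large numbers}\label{S:LLN}

We call the path of $X$ the \emph{environment}. For a given type, which we suppress from the notation, let
\[
\cE(t)\Def\exp\Big(-\alpha t+\beta^S(X_t-x_\circ)-\tfrac12(\beta^S)^2\int_0^t\sigma_0^2(X_u)du\Big).
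\]
For $s\le t$, let $\phi(s,t)\ge0$ solve the Riccati equation
\begin{equation}\label{E:Riccati}
-\partial_s\phi(s,t)=\cE(s)-\tfrac12\sigma^2\phi(s,t)^2/\cE(s),\qquad\phi(t,t)=0.
\end{equation}
Set $\psi(s,t)=\phi(s,t)/\cE(s)$. Differentiating \eqref{E:Riccati} in $t$ gives
\begin{equation}\label{E:psiprime}
\partial_t\psi(s,t)=\frac{\cE(t)}{\cE(s)}\exp\Big(-\sigma^2\int_s^t\psi(u,t)du\Big).
\end{equation}
Define
\[
a(t)\Def\lambda_\circ\psi(0,t)+\alpha\bar\lambda\int_0^t\psi(s,t)ds,\qquad b_t(s)\Def\beta^C\psi(s,t)\one_{\{s<t\}},
\]
and let $a'(t)$ and $b'_t(s)$ be their derivatives in $t$, with $b'_t(s)=0$ for $s\ge t$.

Let $\cM$ be the set of finite positive measures on the time axis. We write $m(f)=\int f\,dm$ and $|m|=m(1)$. For $m\in\cM$, set
\begin{equation}\label{E:Sg}
H_t(m)\Def a(t)+m(b_t),\qquad S_t(m)\Def\int e^{-H_t(m)}d\nu,\qquad
g_t(m)\Def\int\big(a'(t)+m(b'_t)\big)e^{-H_t(m)}d\nu.
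\end{equation}
Then $g_t(m)=-\partial_tS_t(m)$, and these quantities depend only on the restriction of $m$ to $[0,t)$. For a functional $F$ on $\cM$, we write $DF(m)(s)$ for the derivative in the direction $\delta_s$. The higher derivatives $D^nF(m)$ are viewed either as kernels or as multilinear forms on signed measures. Let $m^N=dL^N$.

\begin{lemma}\label{L:law}
Given $X$, the ordered default times have on the event $\{K=k\}$ the density
\begin{equation}\label{E:density}
\frac{N!}{(N-k)!}\,S_T(m)^{N-k}\prod_{j=1}^kg_{t_j}(m),\qquad m=\frac1N\sum_{j=1}^k\delta_{t_j},\quad 0<t_1<\dots<t_k\le T.
\end{equation}
Equivalently, given $X$, the counting process $NL^N$ has intensity $N\hat h_t(m^N)$ in its own filtration, where
\[
\hat h_t(m)\Def\big(1-m[0,t)\big)\,g_t(m)/S_t(m).
\]
\end{lemma}

\begin{proof}
Consider one name, with $dL^N$ replaced by a fixed $m\in\cM$. By It\^o's formula, $Y=\lambda/\cE$ satisfies
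\[
dY_s=\cE(s)^{-1}\big(\alpha\bar\lambda\,ds+\beta^Cm(ds)\big)+\sigma\sqrt{Y_s/\cE(s)}\,dW_s.
\]
This equation contains no integral against $V$, so we may freeze the environment. By \eqref{E:Riccati},
\[
s\mapsto\exp\Big(-\int_0^s\lambda_udu-\phi(s,t)Y_s-\int_{(s,t]}\psi(u,t)\big(\alpha\bar\lambda\,du+\beta^Cm(du)\big)\Big)
\]
is a bounded martingale on $[0,t]$. Hence a name of random type survives past $t$ with probability $S_t(m)$.

Now condition on the first $j$ default times and on the names involved, and let $m_j=N^{-1}\sum_{l\le j}\delta_{t_l}$. We claim that the types, Brownian motions and thresholds of the survivors are i.i.d., with the law of a single name driven by $m_j$ and conditioned to survive past $t_j$. This holds for $j=0$ with $t_0=0$.

Suppose it holds for $j$. Until the next default, the survivors evolve as independent names driven by $m_j$. The next default time is therefore the minimum of $N-j$ i.i.d.\ continuous variables, and its density is
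\[
(N-j)\,g_t(m_j)\,S_t(m_j)^{N-j-1}/S_{t_j}(m_j)^{N-j}.
\]
Given that this minimum equals $t$, and given the name attaining it, the other names are i.i.d.\ and conditioned to survive past $t$. Adding an atom at $t$ to $m_j$ does not change that event. This proves the claim for $j+1$.

Multiply these densities and the probability of no further default before $T$. The product telescopes to \eqref{E:density}.
\end{proof}

\citet{GSSS} show that $L^N$ converges to a process $L$, where $L_t$ is the conditional default probability of a single name driven by $dL$. In our notation, $\bar\ell\Def dL=\bar\rho_t\,dt$ is the unique solution of
\begin{equation}\label{E:LLN}
\bar\rho_t=g_t(\bar\ell),\qquad\text{so that}\qquad L_t=1-S_t(\bar\ell)\in(0,1)\quad\text{for }t>0.
\end{equation}

\section{Main Results: Expansion Theorems}\label{S:Main}

The first correction to the LLN is built from the linear response of the pool to one extra default at time $s$. This is the signed measure $\zeta_s$ on $[s,T]$ that solves the linear Volterra equation
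\begin{equation}\label{E:zeta}
\zeta_s(dt)=\delta_s(dt)+D\hat h_t(\bar\ell)[\zeta_s]\,dt.
\end{equation}
Define two functionals of the environment,
\begin{equation}\label{E:vB}
v\Def\int_0^T\zeta_s(1)^2\,\bar\rho_s\,ds,\qquad
B\Def\frac12\int_0^T\zeta_t(1)\int_0^tD^2\hat h_t(\bar\ell)[\zeta_s,\zeta_s]\,\bar\rho_s\,ds\,dt.
\end{equation}
We will see that $v=\lim N\operatorname{Var}(L^N_T\,|\,X)$ and $B=\lim N(\BE[L^N_T\,|\,X]-L_T)$, and that both have moments of all orders. Without contagion $\hat h_t$ is affine, and then $B=0$. Put
\[
\bar v(x)=\BE[v\,|\,L_T=x],\qquad\bar B(x)=\BE[B\,|\,L_T=x].
\]

\begin{theorem}\label{T:sys}
Assume that $\beta^S>0$ $\nu$-almost surely. There are functions $p_0,p_1,\ldots\in C^\infty(-\infty,1)$, vanishing on $(-\infty,0]$, such that for every $n\ge1$ and $\eta>0$,
\begin{equation}\label{E:T1}
\sup_{0\le k\le(1-\eta)N}\Big|N\,\BP\Big(L^N_T=\frac kN\Big)-\sum_{j=0}^{n-1}N^{-j}p_j\Big(\frac kN\Big)\Big|\le C_{n,\eta}N^{-n}.
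\end{equation}
The function $p_0$ is the density of $L_T$, and it is strictly positive on $(0,1)$. The functions $\bar v$ and $\bar B$ have smooth versions on $(0,1)$, and
\begin{equation}\label{E:p1}
p_1=\tfrac12(p_0\bar v)''-(p_0\bar B)'.
\end{equation}
\end{theorem}

Since $p_0>0$, the error in \eqref{E:T1} is a relative error on compact subsets of $(0,1)$. The case $\beta^S<0$ follows on replacing $X$ by $-X$.

If $\beta^S=0$, the environment plays no role and $L_T$ is a constant. For $m=m'_t\,dt$ on $[0,T]$ with $|m|\le1$, define
\[
J(m)\Def\int_0^Tm'_t\log\frac{m'_t}{g_t(m)}\,dt+(1-|m|)\log\frac{1-|m|}{S_T(m)},\qquad I(x)\Def\inf_{|m|=x}J(m).
\]
For a homogeneous pool, $I$ is the rate function of \citet{SS}.

\begin{theorem}\label{T:tail}
Assume that $\beta^S=0$ $\nu$-almost surely.
\begin{enumerate}
\item For each $x\in[L_T,1]$, the infimum $I(x)$ is attained at exactly one measure $\ell^x$. The function $I$ is increasing and strictly convex on $[L_T,1]$, and $I(L_T)=0$.
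\item There are bounded functions $A_0,A_1,\dots$ on $[L_T,1]$, with $\inf A_0>0$, such that for every $n\ge1$,
\begin{equation}\label{E:T2}
\BP(L^N_T=x)=\binom Nkx^k(1-x)^{N-k}e^{-NI(x)}\Big(\sum_{j=0}^{n-1}N^{-j}A_j(x)+O(N^{-n})\Big)
\end{equation}
uniformly over all $x=k/N\in[L_T,1]$. The leading coefficient is given by \eqref{E:A0}.
\item For all $\epsilon>0$ and $n\ge1$, uniformly over these $x$ and over $t\le T$,
\[
\BP\big(|L^N_t-\ell^x[0,t]|>N^{-1/2+\epsilon}\,\big|\,L^N_T=x\big)=O(N^{-n}).
\]
\end{enumerate}
\end{theorem}

Because \eqref{E:T2} is uniform up to $x=1$, it can be summed over $k$. Tail probabilities and tranche expectations above $L_T$ inherit its relative error.

\begin{remark}
Theorem \ref{T:sys} does not cover $k/N\to1$, and Theorem \ref{T:tail} does not cover the lower tail. For sensitivities $\beta^S$ of mixed sign we obtain only the expansion conditional on $X$, which is Lemma \ref{L:cond}.
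\end{remark}

\section{Risk Measures and Simulation}\label{S:Appl}

\subsection{Value at Risk}
Fix a level $\varkappa\in(0,1)$. Let $\mathrm{VaR}^N$ be the smallest $k/N$ with $\BP(L^N_T\le k/N)\ge\varkappa$.

\begin{corollary}\label{C:VaR}
In the setting of Theorem \ref{T:sys}, let $x$ be the $\varkappa$-quantile of $L_T$. Then
\[
N\,\mathrm{VaR}^N=\Big\lceil Nx-\frac{(p_0\bar v)'(x)}{2p_0(x)}+\bar B(x)-\frac12+O(N^{-1})\Big\rceil.
\]
\end{corollary}

\begin{proof}
Let $F_j(u)=\int_0^up_j$ and $u_k=(k+\frac12)/N$. Summing \eqref{E:T1} by the midpoint rule gives
\[
\BP(L^N_T\le k/N)=F_0(u_k)+N^{-1}F_1(u_k)+O(N^{-2}).
\]
Put $x_N=x-F_1(x)/(Np_0(x))$. Since $p_0(x)>0$, this probability exceeds $\varkappa$ if $u_k\ge x_N+CN^{-2}$, and it is below $\varkappa$ if $u_k\le x_N-CN^{-2}$. Finally, $F_1=\frac12(p_0\bar v)'-p_0\bar B$ by \eqref{E:p1}.
\end{proof}

The second term has the form of the classical granularity adjustment. The third is due to contagion alone.

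\subsection{Accuracy of the Gaussian Approximation}
Let $G$ be standard normal and independent of $X$. By Lemma \ref{L:cond}, given $X$, the variable $\sqrt N(L^N_T-L_T)$ converges in law to $\sqrt v\,G$. The approximation of \citet{SSG} at time $T$ is therefore the law of $L_T+\sqrt{v/N}\,G$.

\begin{corollary}\label{C:Gauss}
In the setting of Theorem \ref{T:sys}, for $f\in C_c^\infty(-\infty,1)$,
\begin{align*}
\BE f(L^N_T)&=\BE f\big(L_T+\sqrt{v/N}\,G\big)+N^{-1}\BE[Bf'(L_T)]+O(N^{-2})\\
&=\BE f\big(L_T+B/N+\sqrt{v/N}\,G\big)+O(N^{-2}).
\end{align*}
If $\nu(\beta^C>0)>0$ and $f'(0)\ne0$, then $\BE[Bf'(L_T)]\ne0$ for all sufficiently small $T$.
\end{corollary}

\begin{proof}
Riemann sums of $C_c^\infty$ functions converge faster than any power. So Theorem \ref{T:sys} gives
\[
\BE f(L^N_T)=\BE f(L_T)+N^{-1}\BE\big[Bf'(L_T)+\tfrac12vf''(L_T)\big]+O(N^{-2}).
\]
Both formulas follow by Taylor expansion, since the odd moments of $G$ vanish. The last statement is proved in Appendix \ref{App}.
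\end{proof}

This is consistent with the numerical observation of \citet{SSG} that their approximation loses accuracy when contagion is switched on.

\subsection{Importance Sampling}
Let $\beta^S=0$ and fix $x\in[L_T,1)$. Write $\ell^x=\rho_t\,dt$ and $y(t)=\rho_t/g_t(\ell^x)$. Let $\BQ$ be the law of the point process $Nm^N$ on $[0,T]$ with intensity $Ny(t)g_t(m^N)$. It can be sampled by thinning, without simulating any diffusion.

\begin{corollary}\label{C:IS}
With $m=m^N$ and $K=N|m|$, the estimator
\[
\hat P=\one_{\{Nx\le K\le N\}}\frac{N!\,S_T(m)^{N-K}}{(N-K)!\,N^K}\exp\Big(N\int_0^Ty(t)g_t(m)dt-Nm(\log y)\Big)
\]
satisfies $\BE_\BQ\hat P=\BP(L^N_T\ge x)$ and $\BE_\BQ\hat P^2\le C\sqrt N\,\BP(L^N_T\ge x)^2$.
\end{corollary}

Thus $O(\sqrt N)$ samples give a fixed relative accuracy, even when the probability is exponentially small. The proof is at the end of Section \ref{S:Proof2}.

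\section{Proof of Theorem \ref{T:sys}}\label{S:Proof1}

We first replace the pool by one with a Poisson number of names, and expand the characteristic functional of its fluctuations. We then condition on the number of names and average over the environment. The Poissonized process is defined with a tilt $y$, which is needed in Section \ref{S:Proof2}.

Lemma \ref{L:env} provides a random variable $\Lambda\ge1$, with moments of all orders, that measures the size of the environment. We write $F_1\lesssim F_2$ or $F_1=O(F_2)$ if $|F_1|\le C\Lambda^CF_2$. The constant $C$ is deterministic. It may depend on the model, on $\eta$, and on the orders of the moments and expansions involved. It does not depend on $N$, on time variables, or on test functions. We write $\|f\|$ for the supremum norm and $\|\cdot\|_q$ for the $L^q$ norm in a fixed environment.

\subsection{The Poissonized pool}
For $t\in(T,T+1]$, set $g_t(m)=S_T(m)$. This is \eqref{E:Sg} with the conventions $H_t=H_T$, $b_t=b_T$, $a'(t)=1$ and $b'_t=0$. The survivors are thus recorded in the extra time interval, and
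\begin{equation}\label{E:massone}
\int_0^{T+1}g_t(m)\,dt=1\qquad\text{for all }m\in\cM.
\end{equation}

Let $T'\in\{T,T+1\}$, and let $y$ be a function on $[0,T']$ lying between two fixed positive constants. Set $h_t(m)=y(t)g_t(m)$. In a fixed environment, let $\BQ$ be the law under which $Nm^N$ is a point process on $[0,T']$ with intensity $Nh_t(m^N)$. Its ordered points have density
\begin{equation}\label{E:Qdensity}
\prod_jNh_{t_j}(m)\cdot\exp\Big(-N\int_0^{T'}h_t(m)dt\Big).
\end{equation}
Let $\ell=\rho_t\,dt$ solve $\rho_t=h_t(\ell)$. The solution exists and is unique by Picard iteration, since $\int h_t(m)dt$ is bounded and $h_t$ is Lipschitz on bounded sets. Put
\[
Z\Def\sqrt N(m^N-\ell).
\]
Let $\cA$ be the Volterra operator with kernel $A(t,s)=Dh_t(\ell)(s)$. Let $\Gamma$ be its resolvent kernel, so that $(1-\cA)^{-1}=1+\Gamma$. On $L^2[0,T']$ define
\[
\cC\Def(1-\cA)^{-1}\rho\,(1-\cA^*)^{-1},
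\]
where $\rho$ acts by multiplication.

We use two classes of functionals. A \emph{polynomial} $W(Z)$ is a finite sum of terms
\[
\int Z(f_{1,\iota})\cdots Z(f_{n,\iota})\,\varpi(d\iota),
\]
where the total variation of $\varpi$ and the norms $\|f_{j,\iota}\|$ are $\lesssim1$. A function has \emph{parity} $n$ if it is multiplied by $(-1)^n$ when its argument changes sign.

Next, let $\nabla_sF(m)=F(m+\delta_s/N)-F(m)$. A functional $F$ on $\cM$, depending on $N$, belongs to the class $\cS$ if for all $j\ge0$ and $q\ge1$ there is a $C$ such that
\[
\sup_{s_1,\dots,s_j}\|\nabla_{s_1}\cdots\nabla_{s_j}F(m^N)\|_q\le C\Lambda^CN^{-j/2}\qquad\text{whenever }N\ge C\Lambda^C.
\]

The following lemma is proved in Section \ref{S:Char}.

\begin{lemma}\label{L:key}
Let $f$ be bounded, real and measurable. Under $\BQ$, the following hold for all $q\ge1$ and $d\ge0$.
\begin{enumerate}
\item $\|Z(f)\|_q\lesssim\|f\|$.
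\item For a polynomial $W$ of parity $n$,
\[
\BE_\BQ\big[W(Z)e^{\ii Z(f)}\big]=e^{-\la f,\cC f\ra/2}\sum_{j<d}N^{-j/2}P^W_j(f)+O\big(N^{-d/2}(1+\|f\|)^C\big).
\]
Here $P^W_j(f)\lesssim(1+\|f\|)^C$ is a polynomial in $f$ of parity $n+j$. Moreover $P^1_0=1$, and each $P_j^1(f)$ is a finite linear combination of time integrals of products of $f$, $\rho$, $\Gamma$ and the kernels $D^rh(\ell)$.
\item Let $F\in\cS$ with $\|F(m^N)\|_1\lesssim1$. If $f$ equals a constant $\xi$ on an interval $\cI$, then
\[
\BE_\BQ\big[F(m^N)e^{\ii Z(f)}\big]\lesssim\big(\ell(\cI)\operatorname{dist}(\xi,2\pi\sqrt N\,\mathbb Z)\big)^{-d}.
\]
Every polynomial in $Z$ is such an $F$.
\end{enumerate}
\end{lemma}

For the rest of this section, $y=1$ and $T'=T+1$. Then $\rho=\bar\rho$ on $[0,T]$ and $\rho=1-L_T$ on $(T,T+1]$. Write $\pi(u;k)=e^{-u}u^k/k!$. By \eqref{E:massone}, the total number of points is Poisson with mean $N$ under $\BQ$. Comparing \eqref{E:Qdensity} with \eqref{E:density} shows that, for events on $[0,T]$,
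\begin{equation}\label{E:depois}
\BP(\,\cdot\,|\,X)=\BQ(\,\cdot\,|\,Z(1)=0),\qquad\BQ(Z(1)=0)=\pi(N;N)\ge(e\sqrt N)^{-1}.
\end{equation}

\subsection{Shifts of the environment}
For a bounded function $w$ and $z\in\R$, let $X^z$ solve
\begin{equation}\label{E:shift}
dX^z_t=\big(b_0(X^z_t)+z\,w(t)\sigma_0(X^z_t)\big)dt+\sigma_0(X^z_t)dV_t,\qquad X^z_0=x_\circ.
\end{equation}
Take $w=\one_{[T-\delta,T]}$ with $0<\delta\le T$. We call a functional $F$ of the environment \emph{regular} if $z\mapsto F(X^z)$ is almost surely smooth, and every moment of every $\partial_z^jF(X^z)$, $j\ge0$, is bounded over $\delta$ and $|z|\le1$. Regular functionals form an algebra. Set
\[
\|F\|_{(r)}\Def\sup_{\delta,\,|z|\le1}\sum_{j\le r}\big(\BE|\partial_z^jF(X^z)|^2\big)^{1/2}.
\]
The next lemma is proved in Section \ref{S:Nondeg}. Only parts (2) and (3) use the assumption $\beta^S>0$.

\begin{lemma}\label{L:nondeg}\
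\begin{enumerate}
\item Time integrals of products of $\rho$, $\Gamma$ and the kernels $D^rh(\ell)$ are regular. In particular, $L_T$ is regular.
\item If $F$ is regular and vanishes when $L_T>1-\eta$, then for all $r\ge0$ and $u\in\R$,
\[
\big|\BE[Fe^{\ii uL_T}]\big|\le C_{r,\eta}(1+|u|)^{-r/2}\|F\|_{(r)}.
\]
\item For $x\in(0,1)$, $\liminf_{\epsilon\downarrow0}\epsilon^{-1}\BP(|L_T-x|<\epsilon)>0$.
\end{enumerate}
\end{lemma}

\subsection{The conditional expansion}
Let $\varphi_N(\xi)=\BE[e^{\ii\xi\sqrt N(L^N_T-L_T)}\,|\,X]$.

\begin{lemma}\label{L:cond}
Let $\beta^S$ be arbitrary. There are polynomials $q_j$ of parity $j$ such that, on $\{L_T\le1-\eta\}$ and for every $d$,
\begin{align}
\varphi_N(\xi)&=e^{-v\xi^2/2}\sum_{j<d}N^{-j/2}q_j(\xi)+O\big(N^{-d/2}(1+|\xi|)^C\big),&&\xi\in\R,\label{E:condexp}\\
\varphi_N(\xi)&\lesssim(1+|\xi|)^{-d},&&|\xi|\le\pi\sqrt N.\label{E:conddecay}
\end{align}
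The functional $v$ and the coefficients of the $q_j$ are regular. Moreover $q_0=1$, $q_j(0)=0$ for $j\ge1$, and $q_1'(0)=\ii B$.
\end{lemma}

We complete the proof of the theorem before proving this lemma.

Let $\chi$ be a smooth cutoff that equals $1$ on $(-\infty,1-2\eta]$ and $0$ on $[1-\eta,\infty)$. Let $k\le(1-3\eta)N$. By \eqref{E:depois} and Lemma \ref{L:key}(1), $\BP(|L^N_T-L_T|\ge\eta)$ decays faster than any power of $N$. Up to such an error, $N\BP(K=k)$ equals
\begin{equation}\label{E:inversion}
N\BE[\chi(L_T);K=k]=\frac1{2\pi}\int_{-\pi N}^{\pi N}e^{-\ii uk/N}\,\BE\big[\chi(L_T)e^{\ii uL_T}\varphi_N(u/\sqrt N)\big]du.
\end{equation}

Take $d=2n+2$ in \eqref{E:condexp}. With $C$ the exponent there, choose $0<\epsilon\le1/14$ such that $(C+1)\epsilon\le1/2$. By \eqref{E:conddecay}, used with an arbitrarily large exponent, the range $|u|>N^{1/2+\epsilon}$ is negligible. On the remaining range we may replace $\varphi_N(u/\sqrt N)$ by $\Pi(1/N,u)$ at a total cost of at most $CN^{-n}$, where
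\[
\Pi(\tau,u)\Def e^{-\tau vu^2/2}\sum_{j<d}\tau^{j/2}q_j(\sqrt\tau\,u).
\]

By parity, the sum is a polynomial in $(\tau,u)$. Taylor's formula in $\tau$ gives
\[
\Pi(\tau,u)=\sum_{j<n}\tau^jc_j(\ii u)+\tau^n\Pi_n(\tau,u),\qquad c_0=1,\quad c_1(\ii u)=B\,\ii u+\tfrac12v(\ii u)^2.
\]
The $c_j$ are polynomials with regular coefficients, and they do not depend on $n$. The remainder $\Pi_n(\tau,u)$ is an average over $\tau'\in[0,\tau]$ of $e^{-\tau'vu^2/2}$ times a polynomial in $(\tau',u)$ with regular coefficients.

Since $v\ge0$, each $z$-derivative of the exponential costs at most $\tau u^2$ times a derivative of $v$. For $\tau=1/N$ and $|u|\le N^{4/7}$ we have $\tau u^2\le|u|^{1/4}$. Hence
\[
\|\chi(L_T)\Pi_n(1/N,u)\|_{(r)}\le C_r(1+|u|)^{C'+r/4},
\]
with $C'$ independent of $r$. By Lemma \ref{L:nondeg}(2) with $r$ large, the remainder contributes at most $CN^{-n}$ to \eqref{E:inversion}.

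The same lemma shows that $\BE[\chi(L_T)c_j(\ii u)e^{\ii uL_T}]$ decays faster than any power of $u$. We may therefore extend the remaining integrals to $\R$. This gives \eqref{E:T1}, with $3\eta$ in place of $\eta$ and with the smooth functions
\[
p_j(x)=\frac1{2\pi}\int_\R e^{-\ii ux}\,\BE\big[\chi(L_T)c_j(\ii u)e^{\ii uL_T}\big]du.
\]

For $f\in C_c^\infty(-\infty,1-2\eta)$ we have $\int fp_j=\BE[(c_j(\partial)f)(L_T)]$. Thus the $p_j$ do not depend on $\chi$ on that interval, and they patch together on $(-\infty,1)$. The same identity shows that they vanish on $(-\infty,0]$, that $p_0$ is the density of $L_T$, and that \eqref{E:p1} holds. The functions $p_0\bar v$ and $p_0\bar B$ are smooth by Lemma \ref{L:nondeg}(2), and $p_0>0$ by Lemma \ref{L:nondeg}(3). This proves the theorem.

\begin{proof}[Proof of Lemma \ref{L:cond}]
Let $\one_T=\one_{[0,T]}$. By \eqref{E:depois}, for a functional $F$ of the points in $[0,T]$,
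\begin{equation}\label{E:depois2}
\BE[F\,|\,X]=\frac1{2\pi\sqrt N\,\pi(N;N)}\int_{|\xi'|\le\pi\sqrt N}\BE_\BQ\big[Fe^{\ii\xi'Z(1)}\big]d\xi'.
\end{equation}
By Stirling's series, the prefactor is $(2\pi)^{-1/2}$ times an asymptotic series in $1/N$ that starts with $1$.

Take $F=e^{\ii\xi Z(\one_T)}$. The integrand is then $\BE_\BQ e^{\ii Z(f)}$ with $f=\xi\one_T+\xi'$. We have $\ell(T,T+1]\ge\eta$, and $\ell[0,T]=L_T\gtrsim1$ by \eqref{E:ab}. Lemma \ref{L:key}(3), applied to each of these intervals, gives for every $d$
\[
\BE_\BQ e^{\ii Z(f)}\lesssim(1+|\xi'|)^{-d},\qquad
\BE_\BQ e^{\ii Z(f)}\lesssim\operatorname{dist}(\xi+\xi',2\pi\sqrt N\,\mathbb Z)^{-d}.
\]
Use the first bound for $|\xi'|>|\xi|/2$. Use the second for $|\xi'|\le|\xi|/2$, where the distance is at least $|\xi|/2$. This proves \eqref{E:conddecay}.

By \eqref{E:massone}, $\cA^*1=0$, so $\la1,\cC1\ra=|\ell|=1$. With $c=\la\one_T,\cC1\ra$ and $v^\circ=\la\one_T,\cC\one_T\ra-c^2\ge0$, we get
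\[
\la f,\cC f\ra=v^\circ\xi^2+(\xi'+c\xi)^2.
\]
The first bound above lets us restrict \eqref{E:depois2} to $|\xi'|\le N^\epsilon$. There we use Lemma \ref{L:key}(2) at order $d+1$. For small $\epsilon$, the integrated error is $O(N^{-d/2}(1+|\xi|)^C)$. The Gaussian integrals can be extended to $\R$ with an error of the same form.

Integrating a polynomial of parity $j$ in $(\xi,\xi')$ against $e^{-(\xi'+c\xi)^2/2}d\xi'$ gives a polynomial of parity $j$ in $\xi$. This proves \eqref{E:condexp}, with $v^\circ$ in place of $v$ and with $q_0=1$. Regularity follows from Lemma \ref{L:nondeg}(1). Since $\varphi_N(0)=1$, we have $q_j(0)=0$ for $j\ge1$.

It remains to identify $v^\circ$ and $q_1'(0)$. Fix any environment, take $\eta=1-L_T$, and work under $\BP(\cdot\,|\,X)$ on $[0,T]$. Constants may now depend on the environment. By \eqref{E:depois2} and Lemma \ref{L:key}(3), all moments of $Z(f)$ are bounded, uniformly in $N$ and $\|f\|\le1$. As $S_t(m)$ is bounded below for $|m|\le1$, Taylor's formula gives
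\[
\hat h_t(m^N)=\bar\rho_t+N^{-1/2}D\hat h_t(\bar\ell)[Z]+\tfrac1{2N}D^2\hat h_t(\bar\ell)[Z,Z]+O(N^{-3/2})
\]
in every $L^q$. Let $M$ be the compensated default counting process. Solving the resulting linear equation for $Z$ by means of \eqref{E:zeta}, we find
\[
Z(f)=N^{-1/2}\int_0^T\zeta_s(f)\,dM_s+\frac1{2\sqrt N}\int_0^T\zeta_s(f)\,D^2\hat h_s(\bar\ell)[Z,Z]\,ds+O(N^{-1}).
\]
Hence $\BE[Z(f_1)Z(f_2)\,|\,X]\to\int\zeta_s(f_1)\zeta_s(f_2)\bar\rho_sds$. In particular $v^\circ=v$.

The form $D^2\hat h_s(\bar\ell)[Z,Z]$ is a mixture of such products, so also $\sqrt N\,\BE[Z(\one_T)\,|\,X]\to B$. That is, $\sqrt N\varphi_N'(0)\to\ii B$. For $d=3$, the remainder in \eqref{E:condexp} is $O(N^{-3/2})$ on $[-1,1]$ and has a bounded second derivative. Its first derivative at $0$ is therefore $O(N^{-3/4})$. Thus $q_1'(0)=\ii B$.
\end{proof}

\section{Proof of Theorem \ref{T:tail}}\label{S:Proof2}

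Now $\beta^S=0$ and $T'=T$, and $\Lambda$ can be taken constant. The function $\psi(s,t)$ is a smooth function of $t-s$. Hence
\begin{equation}\label{E:mono}
-\partial_sb_t(s)=b'_t(s)\ge0,\qquad m(b_t)=\int_0^tb'_t(s)\,m[0,s]\,ds.
\end{equation}
All constants in this section are uniform in $x\in[L_T,1]$.

\subsection{A critical path and its multiplier}
For $\ell=\rho_t\,dt$ with $|\ell|=x$, set
\[
w_\rho(s)=g_s(\ell)\exp\Big(\int_0^TD\log g_t(\ell)(s)\,\rho_t\,dt+(1-x)D\log S_T(\ell)(s)\Big).
\]
By \eqref{E:Sg}, $w_\rho$ lies between two positive constants that do not depend on $\rho$. So for large $C$, the map $\rho\mapsto xw_\rho/\int w_\rho$ sends the set $\{0\le\rho\le C,\ \int\rho=x\}$ into itself. This set is convex, and it is compact and metrizable in the weak topology of $L^2$. The map is continuous, because weak convergence of $\rho$ implies bounded pointwise convergence of $w_\rho$. The Schauder--Tychonoff theorem gives a fixed point $\ell=\rho_t\,dt$.

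Define
\[
y(t)=\frac{\rho_t}{g_t(\ell)},\qquad y_*=\frac{1-x}{S_T(\ell)},\qquad k(t,s)=-DS_t(\ell)(s)=\int b_t(s)e^{-H_t(\ell)}d\nu.
\]
Then $y$ lies between two positive constants. Since $Dg_t(\ell)(s)=\partial_tk(t,s)$, the fixed point equation reads
\[
\log y(s)=\text{const}+\int_s^Ty(t)\,\partial_tk(t,s)\,dt-y_*k(T,s).
\]
The right side is Lipschitz in $s$. Integrating by parts, and evaluating at $s=T$ to find the constant, we obtain
\begin{equation}\label{E:EL}
\log y(s)=\log y(T)+\int k(t,s)\,\mu(dt),\qquad\mu(dt)\Def-y'(t)\,dt+(y(T)-y_*)\,\delta_T(dt).
\end{equation}

\begin{lemma}\label{L:positive}
The measure $\mu$ is nonnegative.
\end{lemma}

\begin{proof}
Let $\kappa=-\partial_sk$. It is bounded, and it is nonnegative by \eqref{E:mono}. Differentiating \eqref{E:EL} gives
\[
-y'(s)=y(s)\Big((y(T)-y_*)\,\kappa(T,s)+\int_s^T\kappa(t,s)\,(-y'(t))\,dt\Big).
\]
This is a linear Volterra equation for $-y'$ with a nonnegative kernel. So $-y'$ has the sign of $y(T)-y_*$, and it suffices to rule out $y(T)<y_*$.

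Suppose that $y(T)<y_*$. Then $y$ is nondecreasing. Regard $G(t)=1-S_t(\ell)$ as a probability distribution on $[0,T]\cup\{\infty\}$, with mass $S_T(\ell)>0$ at $\infty$, and put $y(\infty)=y_*$. The mean of $y$ under this distribution is $x+(1-x)=1$. Since $y$ is nondecreasing and strictly largest at $\infty$,
\[
\ell[0,t]=\int_0^ty\,dG<G(t)\qquad\text{for }0<t\le T.
\]
By \eqref{E:LLN} and \eqref{E:mono},
\[
\ell[0,t]-L_t\le G(t)-L_t=S_t(\bar\ell)-S_t(\ell)\le C\int_0^t\big(\ell[0,s]-L_s\big)^+ds.
\]
Gronwall's lemma gives $\ell[0,t]\le L_t$ for all $t$, and then $G\le L$. Hence $x<G(T)\le L_T$, a contradiction.
\end{proof}

Each $S_t$ is convex on $\cM$, being a mixture of exponentials of affine functions. By Lemma \ref{L:positive},
\[
R_0(m)\Def\int\big(S_t(m)-S_t(\ell)-DS_t(\ell)[m-\ell]\big)\mu(dt)\ge0.
\]
An integration by parts gives
\[
\int_0^Ty(t)g_t(m)\,dt+y_*S_T(m)=y(0)-\int S_t(m)\,\mu(dt).
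\]
The left side equals $1$ at $m=\ell$. Subtract the two cases and use \eqref{E:EL} for the linear term. We obtain, for every $m\in\cM$ on $[0,T]$,
\begin{equation}\label{E:identity}
m(\log y)+1-\int_0^Ty(t)g_t(m)\,dt-y_*S_T(m)=\ell(\log y)+(|m|-x)\log y(T)+R_0(m).
\end{equation}

\subsection{Uniqueness and convexity}
Let $\mathfrak h(u\,|\,u')=u\log(u/u')-u+u'\ge0$. For $x<1$, let $\theta=\log(y(T)/y_*)\ge0$. Since $J(\ell)=\ell(\log y)+(1-x)\log y_*$, identity \eqref{E:identity} gives
\[
J(m)=J(\ell)+\theta(|m|-x)+R_0(m)+\int_0^T\mathfrak h\big(m'_t\,\big|\,y(t)g_t(m)\big)dt+\mathfrak h\big(1-|m|\,\big|\,y_*S_T(m)\big).
\]
For $x=|m|=1$, the same holds without the second and the last term.

The integral vanishes only if $m'_t=y(t)g_t(m)$, and the only solution of this equation is $\ell$. So $\ell$ is the unique minimizer $\ell^x$. Taking $m=\ell^{x'}$ gives
\[
I(x')>I(x)+\theta(x'-x)\qquad\text{for }x<1\text{ and }x'\ne x.
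\]
Hence $I$ is strictly convex and increasing. Also $I(L_T)=0$, because $J$ is a relative entropy and $J(\bar\ell)=0$. This proves part (1).

\subsection{An exact formula}
Let $\BQ$, $Z$ and $\cC$ be as in Section \ref{S:Proof1}, for this $y$ and $T'=T$. The solution of $\rho_t=h_t(\ell)$ is $\ell^x$. Divide \eqref{E:density} by \eqref{E:Qdensity} and use \eqref{E:identity}. On $\{K\le N\}$, with $m=m^N$,
\begin{equation}\label{E:LR}
\frac{d\BP}{d\BQ}=\frac{N!\,S_T(m)^{N-K}}{(N-K)!\,N^K}\exp\Big(N\big[1-y_*S_T(m)-\ell(\log y)-(|m|-x)\log y(T)-R_0(m)\big]\Big).
\end{equation}
Put $\sss(m)=S_T(m)/S_T(\ell)$ and
\[
R\Def R_0+(1-x)(\sss-1-\log\sss)\ge0.
\]
For $x=k/N$, on $\{K=k\}$, formula \eqref{E:LR} becomes
\begin{equation}\label{E:exact}
\frac{d\BP}{d\BQ}=\binom Nkx^k(1-x)^{N-k}e^{-NI(x)}\,\frac{e^{-NR(m^N)}}{\pi(k;k)}.
\end{equation}
It remains to expand
\begin{equation}\label{E:weighted}
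\BE_\BQ\big[e^{-NR(m^N)};K=k\big]=\frac1{2\pi\sqrt N}\int_{|\xi|\le\pi\sqrt N}\BE_\BQ\big[e^{-NR(m^N)}e^{\ii\xi Z(1)}\big]d\xi.
\end{equation}

\subsection{High frequencies}
We check that $e^{-NR}\in\cS$. All derivatives of $S_t$ and $\log S_T$, and hence of $R$, are bounded on $\cM$. Moreover,
\[
\|DR(m)\|\le C\iint|(m-\ell)(b_t)|\,d\nu\,(\mu+\delta_T)(dt).
\]
By Lemma \ref{L:key}(1), the right side is $O(N^{-1/2})$ in every $L^q$ at $m=m^N$. It changes by $O(1/N)$ when a mass of $O(1/N)$ is added to $m$.

A $j$-fold difference of $e^{-NR}$ is $N^{-j}$ times an average of its $j$-th derivative at such points. By the chain rule, this is a sum over partitions of the $j$ directions. A block of size one contributes $O(N^{-1/2})$. A block of size $l\ge2$ contributes $O(N^{1-l})$, which is $O(N^{-l/2})$. Since $e^{-NR}\le1$, we get $e^{-NR}\in\cS$.

By Lemma \ref{L:key}(3) with $\cI=[0,T]$, for each $\epsilon>0$ the range $|\xi|>N^\epsilon$ contributes less than any power of $1/N$ to \eqref{E:weighted}.

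\subsection{Low frequencies}
We have $R(\ell)=0$ and $DR(\ell)=0$, and
\[
Q(Z)\Def D^2R(\ell)[Z,Z]=\iint Z(b_t)^2e^{-H_t(\ell)}d\nu\,\mu(dt)+\frac{1-x}{S_T(\ell)^2}\,Z(k(T,\cdot))^2.
\]
Expand the exponentials in $S_t(m^N)$ in powers of $Z(b_t)/\sqrt N$, and expand $\log\sss$ around $\sss=1$. The remainders are controlled by Lemma \ref{L:key}(1), by the bounds $e^{-C(1+|m|)}\le\sss(m)\le C$, and by \eqref{E:expmom}. In every $L^q$,
\[
NR(m^N)=\tfrac12Q(Z)+\sum_{j=1}^{d-1}N^{-j/2}R_{j+2}(Z)+O(N^{-d/2}),
\]
where $R_l$ is a homogeneous polynomial of degree $l$.

Both $NR$ and $Q$ are nonnegative, and all derivatives of $u\mapsto e^{-u}$ are bounded by one on $\R_+$. A second Taylor expansion therefore gives, in $L^1$,
\[
e^{-NR(m^N)}=e^{-Q(Z)/2}\sum_{j<d}N^{-j/2}W_j(Z)+O(N^{-d/2}).
\]
Here $W_0=1$, and $W_j$ is a polynomial of parity $j$.

We now linearize $Q$ by the Hubbard--Stratonovich transformation. We have $Q(Z)=\int Z(f_\iota)^2\varpi(d\iota)$, where $\varpi$ is a positive measure of bounded mass and the $f_\iota$ are bounded in the Sobolev space $H^1[0,T]$. So there is a centered Gaussian element $\gamma$ of $H^1$ with covariance kernel
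\[
\cQ(s,s')=\int f_\iota(s)f_\iota(s')\,\varpi(d\iota).
\]
All moments of $\|\gamma\|$ are bounded, and $e^{-Q(Z)/2}=\BE_\gamma e^{\ii Z(\gamma)}$. Apply Lemma \ref{L:key}(2) with $f=\gamma+\xi$ and average over $\gamma$:
\[
\BE_\BQ\big[e^{-NR(m^N)}e^{\ii\xi Z(1)}\big]=\sum_{j<d}N^{-j/2}\Phi_j(\xi)+O\big(N^{-d/2}(1+|\xi|)^C\big),
\]
where
\[
\Phi_j(\xi)=\sum_{l\le j}\BE_\gamma\Big[e^{-\la\gamma+\xi,\,\cC(\gamma+\xi)\ra/2}P^{W_l}_{j-l}(\gamma+\xi)\Big].
\]

Since $\gamma$ is symmetric, $\Phi_j$ has parity $j$. The operator $\cC$ is bounded below, because $\rho$ is bounded below and $\cA$ is bounded. Splitting on the event $\{\|\gamma\|\le|\xi|/2\}$ shows that $\Phi_j$ decays faster than any power of $\xi$.

Take $d=2n+1$, and integrate over $|\xi|\le N^\epsilon$ with $(C+1)\epsilon\le1/2$. The odd terms integrate to zero. So \eqref{E:weighted} equals
\[
\frac1{2\pi\sqrt N}\Big(\sum_{j<n}N^{-j}\int_\R\Phi_{2j}(\xi)\,d\xi+O(N^{-n})\Big).
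\]
Combine this with \eqref{E:exact} and with Stirling's series for $\pi(k;k)$, where $k\ge NL_T$. This gives \eqref{E:T2}.

A Gaussian integration gives
\[
\Phi_0(\xi)=\det(1+\cC\cQ)^{-1/2}\exp\big(-\tfrac12\xi^2\la1,(\cC^{-1}+\cQ)^{-1}1\ra\big),
\]
with a Fredholm determinant on $L^2[0,T]$. Therefore
\begin{equation}\label{E:A0}
A_0(x)=\left(\frac{x}{\det(1+\cC\cQ)\,\la1,(\cC^{-1}+\cQ)^{-1}1\ra}\right)^{1/2}.
\end{equation}
The denominator is at most $e^{\operatorname{tr}(\cC\cQ)}\la1,\cC1\ra\le C$, so $\inf A_0>0$. This proves part (2).

For large $N$, \eqref{E:weighted} is thus at least $c/\sqrt N$. By \eqref{E:exact}, $\BP(\,\cdot\,|\,K=k)\le C\sqrt N\,\BQ(\cdot)$. Part (3) now follows from Lemma \ref{L:key}(1). This proves the theorem.

\begin{proof}[Proof of Corollary \ref{C:IS}]
The estimator equals $\one_{\{Nx\le K\le N\}}\,d\BP/d\BQ$, so it is unbiased. For $x<1$, formula \eqref{E:LR} can be rewritten as
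\[
\frac{d\BP}{d\BQ}=e^{-NI(x)-\theta(K-Nx)-NR_0(m^N)}\,\frac{\pi\big(Ny_*S_T(m^N);N-K\big)}{\pi(N;N)}.
\]
We have $\pi(u;j)\le Cu^{-1/2}$, and $S_T(m)$ is bounded below for $|m|\le1$. So $\hat P\le Ce^{-NI(x)}$, where $C$ may depend on $x$.

By convexity, $I(\lceil Nx\rceil/N)\le I(x)+C/N$. Then \eqref{E:T2} gives $\BP(L^N_T\ge x)\ge cN^{-1/2}e^{-NI(x)}$. Hence $\hat P\le C\sqrt N\,\BE_\BQ\hat P$, which implies the claim.
\end{proof}

\section{Estimates for the environment}\label{S:Env}

\begin{lemma}\label{L:env}
There are a constant $C$, a random variable $\Lambda$ with moments of all orders, and a random nondecreasing function $\omega$ with $1\le\omega\le\Lambda$, with the following property. For all types in the support of $\nu$ and all $s\le t\le T$,
\begin{equation}\label{E:env}
\frac1C\,\frac{\omega(s)}{\omega(t)}\le\frac{\cE(t)}{\cE(s)}\le C\,\frac{\omega(t)}{\omega(s)},\qquad
\exp\Big(\sigma^2\int_0^t\psi(u,t)du\Big)\le\Lambda.
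\end{equation}
The same holds for $X^z$ with $w=\one_{[T-\delta,T]}$, with moment bounds that are uniform in $\delta$ and $|z|\le1$.
\end{lemma}

\begin{proof}
Let $Y$ be the martingale part of $X$. Mark the successive times at which $Y$ has moved by one unit, and let $\mathsf n$ be the number of marks in $(0,T]$. The quadratic variation of $Y$ on $[0,T]$ is at most $T\|\sigma_0\|^2$. A time change to Brownian motion therefore gives
\[
\BP(\mathsf n\ge j)\le e^{uT\|\sigma_0\|^2}(\cosh\sqrt{2u})^{-j}\qquad\text{for every }u>0.
\]
So $\mathsf n$ has all exponential moments. By Gronwall's lemma, $\|X\|\le C(1+\mathsf n)$.

Let $\bar Y$ interpolate $Y$ linearly between time $0$ and the successive marks, and stay constant after the last mark. Then $\|Y-\bar Y\|\le2$ and $\int|\bar Y'|=\mathsf n$. The function $\mathsf e=\log\cE-\beta^S(Y-\bar Y)$ is absolutely continuous. For all types,
\[
|\mathsf e-\log\cE|\le C,\qquad|\mathsf e'(t)|\le\mathsf w(t)\Def C(1+|X_t|+|\bar Y'_t|).
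\]
Set $\omega(t)=\exp\int_0^t\mathsf w$. This gives the first bound in \eqref{E:env}, and $\omega(T)\le e^{C(1+\mathsf n)}$.

Fix $t$. The function $\tilde\psi(s)=\phi(s,t)e^{-\mathsf e(s)}$ is comparable to $\psi(s,t)$. By \eqref{E:Riccati}, $-\tilde\psi'\le C-c\sigma^2\tilde\psi^2+\mathsf w\tilde\psi$. Since $u^2/(1+u)\ge u-1$,
\[
-\big(\log(1+\tilde\psi)\big)'\le C+\mathsf w-c\sigma^2\tilde\psi.
\]
The integral of the left side over $[0,t]$ is nonnegative, because $\tilde\psi(t)=0$. Hence $\sigma^2\int_0^t\psi(u,t)du\le C(1+\log\omega(T))$. Take $\Lambda=C\omega(T)^C$. The bounded extra drift of $X^z$ changes nothing in this argument.
\end{proof}

Extend $\omega$ as a constant beyond $T$. From \eqref{E:psiprime}, \eqref{E:env} and $\inf\lambda_\circ>0$, we obtain
\begin{equation}\label{E:ab}
0\le b_t(s),\ b'_t(s)\le C\omega(t)/\omega(s),\qquad\psi(s,t)\lesssim t-s,\qquad1\lesssim a'(t)\lesssim1.
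\end{equation}
Differentiating \eqref{E:Sg} gives
\begin{equation}\label{E:Dh}
Dh_t(m)(s)=y(t)\int\Big(b'_t(s)-\big(a'(t)+m(b'_t)\big)b_t(s)\Big)e^{-H_t(m)}d\nu,
\end{equation}
and similar formulas hold for the higher derivatives. Thus, for all $m\in\cM$ and $n\ge1$,
\begin{equation}\label{E:hbounds}
\int_0^{T'}h_t(m)dt\le C,\qquad D^nh_t(m)\lesssim h_t(m)\lesssim1+|m|,\qquad|Dh_t(m)(s)|\le C(1+h_t(m))\frac{\omega(t)}{\omega(s)}.
\end{equation}

The constants in the first and last bounds are deterministic, and this keeps the Gronwall constants integrable. Indeed, if $\int\kappa_tdt\le C$ with $C$ deterministic, then for nonnegative functions
\begin{equation}\label{E:Gronwall}
\Delta_t\le n_t+\kappa_t\int_0^t\frac{\omega(t)}{\omega(s)}\Delta_s\,ds\quad\text{for all }t\qquad\Longrightarrow\qquad\int\Delta_t\,dt\le e^C\Lambda\int n_t\,dt.
\end{equation}
This is Gronwall's lemma applied to $\int_0^t\Delta_s\omega(s)^{-1}ds$. Apply it to the equation $\Gamma(t,s)=A(t,s)+\int A(t,u)\Gamma(u,s)du$. We get $\int|\Gamma(t,s)|dt\lesssim1$, and then $\Gamma(t,s)\lesssim1$.

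\section{Expansion and decay of the characteristic functional}\label{S:Char}

This section proves Lemma \ref{L:key}. All expectations are under $\BQ$. Let
\[
M(dt)=Nm^N(dt)-Nh_t(m^N)dt.
\]
By \eqref{E:hbounds}, the compensator is at most $CN$. So $N|m^N|$ is stochastically dominated by a Poisson variable of mean $CN$. Together with the Burkholder--Davis--Gundy inequality, this gives
\begin{equation}\label{E:expmom}
\|e^{|m^N|}\|_q\le C,\qquad\|M(f)\|_q\le C\sqrt N\,\|f\|.
\end{equation}

\subsection{Moments}
Let $\Delta_t=h_t(m^N)-\rho_t$, so that $m^N-\ell=M/N+\Delta_t\,dt$. Write $\Delta_t$ as the average of $Dh_t(m)[m^N-\ell]$ over $m$ in the segment from $\ell$ to $m^N$. By \eqref{E:Dh}, the part coming from $M/N$ is bounded in absolute value by
\[
n_t=C\Lambda^C(1+|m^N|)\,N^{-1}\int\big(|M(b_t)|+|M(b'_t)|\big)d\nu.
\]
By \eqref{E:expmom}, $\|n_t\|_q\lesssim N^{-1/2}$. By \eqref{E:hbounds}, $|\Delta_t|$ satisfies the hypothesis of \eqref{E:Gronwall} on every path. Hence $\big\|\int|\Delta_t|dt\big\|_q\lesssim N^{-1/2}$, and part (1) follows.

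Set $h^{(n)}_t(Z)=D^nh_t(\ell)[Z,\dots,Z]/n!$. By \eqref{E:Sg}, this is a homogeneous polynomial of degree $n$, built from $Z(b_t)$ and $Z(b'_t)$. Since $H_t\ge0$ on $\cM$, Taylor's formula and part (1) give
\begin{equation}\label{E:Taylorh}
\Big\|h_t(m^N)-\sum_{n<d}N^{-n/2}h^{(n)}_t(Z)\Big\|_q\lesssim N^{-d/2}.
\end{equation}

\subsection{Expansion}
We remove the linear feedback by setting
\[
U(dt)=Z(dt)-h^{(1)}_t(Z)\,dt,\qquad U_t(f)=\int_{[0,t]}f\,dU.
\]
Then $Z(f)=U_{T'}(\tilde f)$ with $\tilde f=(1+\Gamma^*)f$. We have $\|\tilde f\|\lesssim\|f\|$ and $\int\tilde f^2\rho=\la f,\cC f\ra$. If $f$ is supported in $[0,t)$, so is $\tilde f$. Thus $h^{(n)}_t(Z)$ is a mixture of products of $n$ variables of the form $U_t(\cdot)$.

Put $G_{s,t}(f)=\exp(-\frac12\int_s^tf^2\rho)$. It suffices to prove that, for all $n\ge0$, $t\le T'$ and $\|f_1\|,\dots,\|f_n\|\le1$,
\begin{equation}\label{E:induct}
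\BE\Big[e^{\ii U_t(f)}\prod_{l=1}^nU_t(f_l)\Big]=G_{0,t}(f)\sum_{j<d}N^{-j/2}P_{j,t}(f;f_1,\dots,f_n)+O\big(N^{-d/2}(1+\|f\|)^C\big).
\end{equation}
Here $P_{j,t}$ is to be multilinear in the $f_l$ and of parity $n+j$ in $f$. It is also to be a finite linear combination of time integrals of products of $f$, the $f_l$, $\rho$, $\Gamma$ and the $D^rh(\ell)$. Part (2) then follows by integrating over the mixture that defines $W$.

We use induction on $d$, for all $n$ at once. The case $d=0$ is part (1). By It\^o's formula for jump processes and variation of constants,
\begin{equation}\label{E:Duhamel}
\BE e^{\ii U_t(f)}=G_{0,t}(f)+\int_0^tG_{s,t}(f)\,\BE\big[e^{\ii U_s(f)}\Theta_s(f(s))\big]ds,
\end{equation}
where
\[
\Theta_s(u)=Nh_s(m^N)\big(e^{\ii u/\sqrt N}-1\big)-\ii u\big(\sqrt N\rho_s+h^{(1)}_s(Z)\big)+\tfrac12u^2\rho_s.
\]
Expand the exponential and use \eqref{E:Taylorh}. The terms of order $\sqrt N$ and of order $1$ cancel, leaving
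\[
\Theta_s(u)=\sum_{j=1}^{d-1}N^{-j/2}\sum_{r=1}^{j+2}\frac{(\ii u)^r}{r!}\,h^{(j+2-r)}_s(Z)+O\big(N^{-d/2}(1+|u|)^{d+2}\big)
\]
in every $L^q$. The $u$-derivatives of the remainder satisfy the same bound.

Insert this into \eqref{E:Duhamel}. Replace $f$ by $f+\sum\epsilon_lf_l$, and apply $(-\ii)^n\partial_{\epsilon_1}\cdots\partial_{\epsilon_n}$ at $\epsilon=0$. The left side becomes that of \eqref{E:induct}. On the right side, the first term gives $G_{0,t}P_{0,t}$. The remainder has the required size, by part (1) and $G_{s,t}\le1$.

Every other term is $N^{-j/2}$, with $j\ge1$, times $G_{s,t}(f)$, explicit polynomial factors, and a mixture of expectations of the form \eqref{E:induct} at time $s$. To these we apply the induction hypothesis at order $d-j$. Since $G_{s,t}G_{0,s}=G_{0,t}$, we obtain \eqref{E:induct} with coefficients of the stated form.

For the parity, first let $n=0$. The term with indices $(j,r)$, expanded at order $j'$, has order $N^{-(j+j')/2}$. Its parity in $f$ is $r+(j+2-r)+j'\equiv j+j'$, as required. Each derivative $\partial_{\epsilon_l}$ reverses the parity in $f$, whichever factor it falls on. This proves part (2).

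\subsection{Decay}
By the rule $\nabla(F_1F_2)=F_1\nabla F_2+F_2\nabla F_1+\nabla F_1\nabla F_2$ and H\"older's inequality, $\cS$ is an algebra. It is stable under $\sqrt N\nabla_s$. By part (1) it contains $Z(f)$ for $\|f\|\lesssim1$, and hence it contains all polynomials.

For a given $d$, the argument below uses finitely many of the bounds that define $\cS$. We may therefore assume $N\ge C\Lambda^C$ for a suitable $C$. For smaller $N$ the claim is trivial, because then $\ell(\cI)\operatorname{dist}(\xi,2\pi\sqrt N\,\mathbb Z)\lesssim1$.

Adding a point at $s$ multiplies the density \eqref{E:Qdensity} by $Nc_s(m)$, where
\[
c_s(m)=h_s(m)e^{\Upsilon_s(m)},\qquad\Upsilon_s(m)=N\int\nabla_s\log h_t(m)\,m(dt)-N\int\nabla_sh_t(m)\,dt.
\]
Summing over the choice of a marked point in $\cI$, we obtain for any integrable functional $\Psi$
\begin{equation}\label{E:GNZ}
\BE\big[m^N(\cI)\,\Psi(m^N)\big]=\int_\cI\BE\big[\Psi(m^N+\delta_s/N)\,c_s(m^N)\big]ds.
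\end{equation}

We claim that $\sqrt N(c_s-\rho_s)\in\cS$, uniformly in $s$. By \eqref{E:hbounds}, all derivatives of $\log h_t$ are $\lesssim1$ on $\cM$. So the predictable process $\epsilon_t=\nabla_sh_t(m^N)/h_t(m^N)$ is $O(1/N)$. Hence
\begin{align*}
\Upsilon_s(m^N)&=N\int\log(1+\epsilon_t)\,m^N(dt)-N\int\epsilon_th_t(m^N)dt\\
&=\int\log(1+\epsilon_t)\,M(dt)+O(1/N),
\end{align*}
and $\|\Upsilon_s(m^N)\|_q\lesssim N^{-1/2}$. Also, $e^{q\Upsilon_s(m^N)}$ is the stochastic exponential of $\int((1+\epsilon)^q-1)dM$ multiplied by
\[
\exp\Big(N\int\big((1+\epsilon_t)^q-1-q\epsilon_t\big)h_t(m^N)dt\Big)\le\exp(C\Lambda^C/N)\le C.
\]
Thus $\|e^{\Upsilon_s(m^N)}\|_q\le C$. With \eqref{E:Taylorh}, we get $\|c_s(m^N)-\rho_s\|_q\lesssim N^{-1/2}$.

For the differences, note that $N\nabla_s$ is an average of derivatives. By \eqref{E:hbounds}, all derivatives of $\Upsilon_s$ are therefore $\lesssim1+|m|$. It follows that
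\[
D^jc_s(m)\lesssim(1+|m|)^{j+1}e^{\Upsilon_s(m)}.
\]
It also follows that adding a mass of at most $j/N$ to $m$ changes $\Upsilon_s$ by at most $1+|m|$. By \eqref{E:expmom}, a $j$-fold difference of $c_s$ at $m^N$ is $O(N^{-j})$ in $L^q$. For $j\ge1$ this is $O(N^{-(j+1)/2})$, which proves the claim.

Now take $\Psi=Fe^{\ii Z(f)}$ in \eqref{E:GNZ}, and let $\theta=\xi/\sqrt N$. Adding a point in $\cI$ multiplies $e^{\ii Z(f)}$ by $e^{\ii\theta}$. Since $m^N(\cI)=\ell(\cI)+N^{-1/2}Z(\one_\cI)$, rearranging gives
\[
\sqrt N\,\ell(\cI)(1-e^{\ii\theta})\,\BE\big[Fe^{\ii Z(f)}\big]=\BE\big[F^\sharp e^{\ii Z(f)}\big],
\]
where
\[
F^\sharp=-FZ(\one_\cI)+e^{\ii\theta}\int_\cI\big(F\sqrt N(c_s-\rho_s)+c_s\sqrt N\,\nabla_sF\big)ds.
\]
By the claim, $F^\sharp\in\cS$ uniformly in $\theta$. Iterate $d$ times, and use
\[
\sqrt N\,|1-e^{\ii\theta}|\ge\tfrac2\pi\operatorname{dist}(\xi,2\pi\sqrt N\,\mathbb Z).
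\]
This proves part (3).\qed

\section{Non-degeneracy of the limiting loss}\label{S:Nondeg}

This section proves Lemma \ref{L:nondeg}. A dot denotes $\partial_z$, and $L^z=L_T(X^z)$. By Girsanov's theorem,
\begin{equation}\label{E:Girsanov}
\BE F(X)=\BE\big[\cD^zF(X^z)\big],\qquad\cD^z=\exp\Big(-z\int_0^Tw\,dV-\frac{z^2}2\int_0^Tw^2dt\Big).
\end{equation}

We use the following standard fact \citep[Section 4.6]{Kunita}. Suppose that the coefficients of an SDE are smooth in space, with bounded derivatives of all orders $\ge1$. Then the solution has a version that is smooth in the initial point as a $C[0,T]$-valued map. The supremum norms of its derivatives have all moments, with bounds depending only on the coefficient bounds. We apply this to \eqref{E:shift}, with $z$ as an extra state variable that is truncated outside a compact set.

\subsection{Regularity}
Let $\varepsilon(t)=\partial_z\log\cE(t)$. Differentiating \eqref{E:Riccati} gives
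\begin{equation}\label{E:phidot}
\begin{aligned}
\dot\phi(s,t)&=\int_s^t\varepsilon(u)\,\cE(u)\big(1+\tfrac12\sigma^2\psi(u,t)^2\big)\exp\Big(-\sigma^2\int_s^u\psi(r,t)dr\Big)du,\\
\dot\psi(s,t)&=\dot\phi(s,t)/\cE(s)-\varepsilon(s)\psi(s,t).
\end{aligned}
\end{equation}
Differentiate these formulas and \eqref{E:psiprime} repeatedly. We see that $a$, $a'$, $b$ and $b'$ are smooth in $z$ in the supremum norm, uniformly in the type. Each derivative is bounded by a polynomial in $\Lambda$ and finitely many of the norms $\|\partial_z^jX^z\|$.

The equation $\rho=g(\rho\,dt)$ in $L^\infty$ has linearization $1-\cA$, and the inverse $1+\Gamma$ has norm $\lesssim1$. By the implicit function theorem, $\rho$ is smooth in $z$, with bounds of the same kind. The same then holds for the kernels $D^rh(\ell)$. It holds for $\Gamma$ because $\dot\Gamma=(1+\Gamma)\dot\cA(1+\Gamma)$. Lemma \ref{L:env} now gives part (1).

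\subsection{Oscillatory integrals}
The loss need not be monotone in $X$, because an earlier default can be less contagious than a later one. We therefore shift $X$ only on a short final window, where the feedback is of lower order. We claim that on $\{L^z\le1-\eta\}$,
\begin{equation}\label{E:lower}
\dot L^z\ge\frac{\delta^2}{C\Lambda^C}-C\Lambda^C\delta^3.
\end{equation}

Let $t_0=T-\delta$. Up to time $t_0$, the functions $\dot X$, $\varepsilon$ and $\dot\rho$ vanish. After $t_0$,
\[
\dot X_t=\mathsf J_t\int_{t_0}^t\mathsf J_s^{-1}\sigma_0(X^z_s)\,ds,
\]
where $\mathsf J$ is the stochastic exponential of $\int(b_0'+zw\sigma_0')(X^z)dt+\int\sigma_0'(X^z)dV$. We enlarge $\Lambda$ to dominate $\|\mathsf J\|$ and $\|\mathsf J^{-1}\|$, which have all moments. Since $\varepsilon(t)=\beta^S\dot X_t-(\beta^S)^2\int_0^t(\sigma_0\sigma_0')(X^z_s)\dot X_sds$, we have on $[t_0,T]$
\[
\varepsilon(t)\lesssim\delta,\qquad\varepsilon(t)\ge\frac{\beta^S(t-t_0)}{C\Lambda^C}-C\Lambda^C\delta^2.
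\]
By \eqref{E:phidot} and \eqref{E:psiprime}, the $z$-derivatives of $a$, $a'$, $b$ and $b'$ are $O(\delta)$. Hence $\dot\rho\lesssim\delta$.

The total $z$-derivative of $H_T(\bar\ell)$ is
\[
\lambda_\circ\dot\phi(0,T)+\int_0^T\frac{\dot\phi(s,T)}{\cE(s)}(\alpha\bar\lambda+\beta^C\rho_s)ds+\int_{t_0}^T\psi(s,T)\big(\beta^C\dot\rho_s-\varepsilon(s)(\alpha\bar\lambda+\beta^C\rho_s)\big)ds.
\]
By \eqref{E:phidot} and \eqref{E:env}, the first term is at least $\beta^S\delta^2/(C\Lambda^C)-C\Lambda^C\delta^3$. The second term is at least $-C\Lambda^C\delta^3$. The third is $O(\delta^3)$, because $\psi(s,T)\lesssim\delta$ on the window.

Integrating against $e^{-H_T(\bar\ell)}d\nu$ gives $\dot L^z$. Choose $\beta_0>0$ with $\nu(\beta^S<\beta_0)\le\eta/2$. On $\{L^z\le1-\eta\}$ we then have $\int\beta^Se^{-H_T(\bar\ell)}d\nu\ge\beta_0\eta/2$. This proves \eqref{E:lower}.

For part (2) we may assume that $|u|$ is large. Take $\delta=|u|^{-1/12}$, and let $\vartheta\in C_c^\infty(-1,1)$ have integral one. By \eqref{E:Girsanov},
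\[
\BE[Fe^{\ii uL_T}]=\BE\int\vartheta(z)\,\cD^zF(X^z)\,e^{\ii uL^z}dz.
\]
Let $\chi_0$ be a smooth cutoff that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Split the integrand using $\chi_0(\dot L^z/\delta^3)$.

The part with the factor $1-\chi_0$ is supported on $\{\dot L^z\le2\delta^3,\ L^z\le1-\eta\}$. By \eqref{E:lower}, this event forces $C\Lambda^C\ge1/\delta$. Its probability is therefore smaller than any power of $\delta$, uniformly in $z$. By H\"older's inequality, this part satisfies the required bound.

In the other part, $\dot L^z\ge\delta^3$. Write $e^{\ii uL^z}=(\ii u\dot L^z)^{-1}\partial_ze^{\ii uL^z}$ and integrate by parts $r$ times in $z$. Each step gives a factor of at most $|u|^{-1}\delta^{-6}=|u|^{-1/2}$. The remaining factors are one derivative of $F(X^z)$ of order at most $r$, and derivatives of $\vartheta\cD^z$ and $L^z$, which have all moments. The Cauchy--Schwarz inequality gives part (2).

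\subsection{Positivity}
Take $w(t)=e^{\kappa t}$ in \eqref{E:shift}, and let $Y^z$ be the martingale part of $X^z$. The family $\{\|Y^z\|\}_{z\in\R}$ is tight. If $|b_0(u)|\le C_0(1+|u|)$ and $\kappa>C_0$, Gronwall's lemma gives
\[
|X^z_t|\le C(1+\|Y^z\|)+|z|\,\|\sigma_0\|\,e^{\kappa t}/(\kappa-C_0).
\]
For large $\kappa$, the added drift therefore dominates $b_0(X^z)$, and
\[
\operatorname{sign}(z)\,(X^z_t-X^z_s)\ge c|z|(t-s)-C(1+\|Y^z\|),\qquad s\le t.
\]
Fix a type with $\beta^S>0$. The limits below are in probability.

As $z\to-\infty$, we have $\sup_s\psi(s,T)\le\sup_s\int_s^T\cE(u)/\cE(s)\,du\to0$. So $H_T(\bar\ell)\to0$.

As $z\to+\infty$, we have $\iota\Def\int_0^T\cE^{-1}\to0$. Let $\phi^*=\max_s\phi(s,T)$. Integrating \eqref{E:Riccati} gives
\[
\phi^*+\tfrac12\sigma^2(\phi^*)^2\iota\ge\int_0^T\cE\ge T^2/\iota,
\]
so $\phi^*\to\infty$. Also $\partial_s(1/\phi)\ge-\frac12\sigma^2/\cE$, so $1/\phi(0,T)\le1/\phi^*+\frac12\sigma^2\iota\to0$. Thus $H_T(\bar\ell)\ge\lambda_\circ\phi(0,T)\to\infty$.

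By dominated convergence over the types, $L^z\to0$ as $z\to-\infty$, and $L^z\to1$ as $z\to+\infty$. Given $x\in(0,1)$, choose $z_0$ and $\epsilon_0>0$ such that the event
\[
\Omega_0=\{L^{-z_0}<x-\epsilon_0,\ L^{z_0}>x+\epsilon_0\}
\]
has positive probability. On $\Omega_0$, the smooth function $z\mapsto L^z$ crosses $(x-\epsilon,x+\epsilon)$ for every $\epsilon<\epsilon_0$. By \eqref{E:Girsanov},
\[
\BP(|L_T-x|<\epsilon)=\frac1{2z_0}\,\BE\int_{-z_0}^{z_0}\cD^z\,\one_{\{|L^z-x|<\epsilon\}}dz\ge\frac\epsilon{z_0}\,\BE\bigg[\frac{\min_{|z|\le z_0}\cD^z}{\max_{|z|\le z_0}|\dot L^z|};\,\Omega_0\bigg].
\]
This proves part (3).\qed

\appendix
\section{The Contagion Bias at Short Horizons}\label{App}

We prove the last statement of Corollary \ref{C:Gauss}. Let $\beta_1=\int\beta^Cd\nu$ and $\lambda_1=\int\lambda_\circ\,d\nu$.

Fix the environment and let $T\to0$. Uniformly in $s<t\le T$ and in the type, $b_t(s)\to0$, $b'_t(s)\to\beta^C$ and $a'(t)\to\lambda_\circ$. Hence $\bar\rho_t\to\lambda_1$, $D(g_t/S_t)(\bar\ell)\to\beta_1$ and $D^2(g_t/S_t)(\bar\ell)\to0$. The kernel $D^2\hat h_t(\bar\ell)$ therefore tends to $-2\beta_1$ on $[0,t)^2$. Also $\zeta_s-\delta_s\to0$ in total variation. By \eqref{E:vB},
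\[
B/T^2\to-\tfrac12\beta_1\lambda_1.
\]

To take expectations, use the $\Lambda$ and $\omega$ of the horizon $1$. Choose $\eta$ such that $f$ vanishes above $1-\eta$. On $\{L_T\le1-\eta\}$ and for $s<t\le T$, the kernel
\[
D\hat h_t(\bar\ell)(s)=Dg_t(\bar\ell)(s)-\bar\rho_t\,\frac{1+DS_t(\bar\ell)(s)}{S_t(\bar\ell)}
\]
is bounded by $C(1+\bar\rho_t)\omega(t)/\omega(s)$. By \eqref{E:Gronwall}, $\zeta_s$ has total variation $\lesssim1$. Since $D^2\hat h_t(\bar\ell)\lesssim1$ on this event, we get $Bf'(L_T)\lesssim T^2$. Dominated convergence gives
\[
T^{-2}\,\BE[Bf'(L_T)]\to-\tfrac12\beta_1\lambda_1f'(0)\ne0.
\]

\end{document}
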